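\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\LL{{\mathbb L}}
\newcommand\HH{{\mathbb H}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sK{{\mathcal K}}
\newcommand\sS{{\mathcal S}}
\newcommand\sU{{\mathcal U}}
\newcommand\df{\textbf}

\title[Constrained percolation and Ising model in the hyperbolic plane]{Constrained percolation and the Ising model in the hyperbolic plane: a short proof of nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li proved that constrained percolation on the $[3,4,n,4]$ lattice, $n\ge7$, has infinitely many infinite clusters of each state and infinitely many infinite contours, under assumptions of invariance, symmetry and ergodicity. We give a short proof based on one mass-transport inequality for overlapping finite sets. It needs fewer hypotheses and excludes one of the two cases left in Li's theorem. The same argument gives Li's theorems on the $[n,4,n,4]$ lattice and on the infinite clusters of the Ising model on triangular tilings of the hyperbolic plane.
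\end{abstract}

\maketitle

\section{Introduction}

In constrained percolation, the states of the vertices of a lattice are random but must obey local rules. Dimer coverings and the six-vertex model are familiar instances. As in Bernoulli percolation, one asks how many infinite clusters there are. The rules usually destroy monotonicity, and with it most of the standard tools.

Holroyd and Li \cite{HL} studied this question on $\mathbb Z^2$, for a model related to the XOR Ising model, by combining planarity with symmetry and ergodicity. Li \cite{Li} took it to the hyperbolic plane $\HH^2$, where the outcome is infinitely many infinite clusters of both states. The same method showed that an Ising model on a triangular tiling of $\HH^2$ can behave in this way even when its random cluster representation does not percolate.

The proof in \cite{Li} lists the possible numbers of infinite clusters and contours and eliminates them in turn. It rests on three results of Benjamini, Lyons, Peres and Schramm \cite{BLPS,BS}: a density threshold for invariant percolation, the bound $p_c<1$ for invariant connected subgraphs, and the $0$--$1$--$\infty$ law for planar graphs. It also uses a ranking of nested contours and a series of lemmas on the incidence of contours and clusters. The extension to other transitive graphs in \cite{Li20} proceeds by a similar enumeration. Glazman, Harel and Zelesko \cite{GHZ} have a different approach, valid on all planar graphs, but it requires positive association and tail triviality, neither of which is assumed here.

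Our proof has two steps. First, mass transport shows that only finitely many finite contours enclose any vertex. If all contours were finite, the parity of this number would single out one of the two signs, which symmetry and ergodicity forbid. Second, no infinite connected set of constant sign can be chosen in an invariant way, so every invariant collection of such sets is empty or infinite. This one statement replaces the enumeration. For the constrained model we assume only the mass-transport principle, the nonamenability of $\HH^2$ and the Jordan curve theorem.

Several ingredients are borrowed. The transport in Lemma~\ref{ineq} is the one that \cite{Hag,BLPS} apply to the clusters of a percolation; here the sets may overlap. Lemma~\ref{noline} is known \cite{BLPS}, \cite[Theorem 3.4 and Lemma 3.5]{BS}, and we reprove it from Lemma~\ref{ineq}. The nearest-point projection in that proof is standard (see \cite[Corollary 2.6]{GS}), and the separating line of Lemma~\ref{sep} comes from \cite{BS}. The surgery in Lemma~\ref{fe} adapts the proof of \cite[Theorem 3.7]{BS}. Playing symmetry against ergodicity is the idea of \cite{HL,Li}, and conditionally independent copies are a standard device of ergodic theory. The simplification comes from the count in Lemma~\ref{contour} and from Lemma~\ref{none}.

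Sections~\ref{s2} and~\ref{s3} state the results for the constrained model and the Ising model. The main theorem, Theorem~\ref{main}, is proved in Section~\ref{s4}, and its self-dual companion in Section~\ref{s5}. Sections~\ref{s6} and~\ref{s7} treat the Ising model, and Appendix~\ref{app} contains two facts of plane topology. The results of \cite{Li} on Euclidean lattices, square tilings and the XOR model are not discussed.

\section{Constrained percolation on the $[m,4,n,4]$ lattice}\label{s2}

Fix $m,n\ge3$ with $\frac1m+\frac1n<\frac12$. Let $\LL_1$ be the regular tiling of $\HH^2$ by $n$-gons with vertex degree $m$, and let $\LL_2$ be its dual. Their common automorphism group $\Gamma$ is a discrete cocompact group of isometries. The $[m,4,n,4]$ lattice $G$ has an $m$-gon around each vertex of $\LL_1$, an $n$-gon around each vertex of $\LL_2$, and a quadrilateral, called a \df{black face}, around each crossing of two dual edges.

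Let $\Omega$ be the set of $\omega\in\{0,1\}^{V(G)}$ in which every black face reads $0000$, $1111$ or a rotation of $0011$. A \df{cluster} is a maximal connected set of vertices of one state. An edge of $\LL_i$ is \df{present} if it separates two $0$'s from two $1$'s in its black face. Present edges never cross, and every vertex of $\LL_i$ meets an even number of them. Their components in $\LL_i$ are the \df{$\LL_i$-contours}. We write $s_0,s_1$ for the numbers of infinite $0$- and $1$-clusters, and $t_i$ for the number of infinite $\LL_i$-contours.

Let $\omega$ have law $\mu$. Two configurations in $\{\pm1\}^{V(\LL_2)}$ change sign exactly across the $\LL_1$-contours; let $\tau$ be one of them, chosen by a fair coin. Define $\sigma\in\{\pm1\}^{V(\LL_1)}$ from the $\LL_2$-contours in the same way. After each spin is copied to the corresponding face of $G$, the laws of $\tau$ and $\sigma$ are the measures $\lambda_1$ and $\lambda_2$ of \cite{Li}. We keep the labels used there for the following conditions.
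\begin{itemize}[leftmargin=3.5em]
\item[(A1)] $\mu$ is $\mathrm{Aut}(G)$-invariant.
\item[(A2)] $\mu$ is $\Gamma$-ergodic.
\item[(A3)] $\mu$ is invariant under $\omega\mapsto1-\omega$.
\item[(A6)] The law of $\tau$ is $\Gamma$-ergodic.
\item[(A7)] The law of $\sigma$ is $\Gamma$-ergodic.
\item[(A8)] $\mu$ is $\Gamma$-invariant.
\end{itemize}

\begin{theorem}\label{main}
Let $m=3$ and $n\ge7$, and let $\mu$ satisfy (A8).
\begin{enumerate}[label=\Roman*.]
\item If (A6) holds, then a.s.\ $s_0=s_1=t_1=\infty$ and $t_2\in\{0,\infty\}$.
\item If (A6) and (A7) hold, then a.s.\ $s_0=s_1=t_1=t_2=\infty$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.2]{Li}, which also assumes (A2) and (A3) and leaves open the case $t_2=1$ in Part II.

\begin{remark}
Part I is printed in \cite{Li} with (A7) in place of (A6). This is an interchange of labels: the proof there (Lemma 7.3) and the application (Example 2.3) both use the ergodicity of the spins on $V(\LL_2)$, that is, of $\tau$. Read literally, the printed statement fails. Indeed, give each triangle of $G$ an independent fair state, shared by its three vertices. Then (A2), (A3), (A7) and (A8) hold, but $t_1=0$. Part II assumes both conditions and is unaffected.
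\end{remark}

\begin{corollary}\label{spin}
Let $m=3$ and $n\ge7$. If the law of $\xi\in\{\pm1\}^{V(\LL_2)}$ is $\Gamma$-invariant, $\Gamma$-ergodic and invariant under $\xi\mapsto-\xi$, then a.s.\ $\xi$ has infinitely many infinite clusters of each sign and infinitely many infinite contours.
\end{corollary}

\begin{proof}
Copy each spin to the vertices of its $n$-gon. This gives a configuration in $\Omega$ whose clusters and contours correspond to those of $\xi$, and for which $\tau$ has the law of $\xi$. Apply Theorem~\ref{main} I.
\end{proof}

The self-dual lattices are covered by the next statement, which is \cite[Theorem 2.5]{Li}.

\begin{theorem}\label{selfdual}
Let $m=n\ge5$. If $\mu$ satisfies (A1)--(A3), then a.s.\ $s_0=s_1=t_1=t_2=\infty$.
\end{theorem}

\section{Ising model on triangular tilings of the hyperbolic plane}\label{s3}

Let $m=3$ and $n\ge7$, and consider the Ising model on $V(\LL_2)$ with coupling constant $J\in\mathbb R$. Let $s_+$, $s_-$ and $t$ count the infinite ``$+$''-clusters, ``$-$''-clusters and contours. Let $\sA_\infty$, $\sA_+$ and $\sA_-$ be the events that $(s_+,s_-,t)$ equals $(\infty,\infty,\infty)$, $(1,0,0)$ and $(0,1,0)$, respectively.

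For $J\ge0$, put $p=1-e^{-2J}$, and write $\mu^f,\mu^+,\mu^-$ for the free, plus and minus states. Let $FRC_p$ and $WRC_p$ be the free and wired random cluster measures on $\LL_2$ with $q=2$. We use the same standard facts about them as \cite{Li}; see \cite{Gr,HJL,Sch}.
\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em]
\item Both measures are $\Gamma$-invariant, ergodic and positively associated. Given all other edges, an edge is open with probability between $p/(2-p)$ and $p$. The measure $FRC_p$ is stochastically dominated by $WRC_p$ and by Bernoulli$(p)$ bond percolation.
\item Giving independent fair signs to the clusters of $FRC_p$ produces $\mu^f$. Doing so for the finite clusters of $WRC_p$, and giving the sign $\pm$ to the infinite ones, produces $\mu^\pm$. Every Gibbs measure lies stochastically between $\mu^-$ and $\mu^+$.
\item There are thresholds $p^f_{u,2}$, $p^w_{c,2}$, $p^w_{u,2}$ with the following properties. The almost sure number of infinite clusters under $FRC_p$ is $0$ or $\infty$ for $p<p^f_{u,2}$, and $1$ for $p>p^f_{u,2}$. Under $WRC_p$ it is $0$ for $p<p^w_{c,2}$, and $1$ for $p\ge p^w_{u,2}$ (for the endpoint, see \cite[Corollary 3.7]{HJL}).
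\end{enumerate}
Let $p_c$ be the critical probability of Bernoulli site percolation on $\LL_2$, and $p_{u,1}$ the uniqueness threshold of Bernoulli bond percolation. The next two statements are \cite[Theorem 3.3 and Corollary 3.4]{Li}.

\begin{theorem}\label{ising}
\leavevmode
\begin{enumerate}[label=\Roman*.]
\item Let $h>0$ satisfy $e^{-h}/(e^h+e^{-h})=p_c$. If $n|J|<h$, then $\mu(\sA_\infty)=1$ for every $\Gamma$-invariant Gibbs measure $\mu$.
\item Let $J\ge0$. Each of the conditions
\begin{enumerate}[label=(\alph*)]
\item $\mu^f$ is $\Gamma$-ergodic,
\item $\inf_{u,v}\langle\xi(u)\xi(v)\rangle_{\mu^f}=0$, where $\xi$ is the spin configuration,
\item $p<p^f_{u,2}$,
\item $p<p_{u,1}$
\end{enumerate}
implies $\mu^f(\sA_\infty)=1$. Moreover $(d)\Rightarrow(c)\Rightarrow(b)\Rightarrow(a)$.
\item If $p\ge p^w_{u,2}$, then $\mu^+(\sA_+)=\mu^-(\sA_-)=1$.
\item If $p>p^f_{u,2}$, then $\mu^+(\sA_+)=\mu^-(\sA_-)=1$ and $\mu^f(\sA_+)=\mu^f(\sA_-)=\frac12$.
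\end{enumerate}
\end{theorem}

\begin{corollary}\label{high}
If $J\ge0$ and $p<p^w_{c,2}$, then $\mu(\sA_\infty)=1$ for every Gibbs measure $\mu$.
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{s4}

We apply one inequality twice. Applied to the interiors of finite contours, it produces an infinite contour. Applied to the segments of a doubly infinite path, it shows that no such path can be chosen invariantly. The theorem follows from these two facts.

Let $H$ and $H^*$ be mutually dual, locally finite, $\Gamma$-invariant tilings of $\HH^2$ by compact polygons, such as $\LL_1$ and $\LL_2$, or $G$ and $G^*$. Each lemma below applies to either member of the pair. The graph $H$ has bounded degrees and is quasi-isometric to $\HH^2$, so it is nonamenable:
\[
\iota:=\inf\{|\partial K|/|K| : K\subset V(H)\text{ finite and nonempty}\}>0,
\]
where $\partial K$ is the set of edges with exactly one endpoint in $K$. A \df{line} is a doubly infinite self-avoiding path.

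For $\xi\in\{\pm1\}^{V(H)}$, the edges of $H^*$ that separate opposite spins form a subgraph with even degrees. Its components are the \df{contours} of $\xi$. For $H=G$ and $\xi=2\omega-1$, these are the $\LL_1$- and $\LL_2$-contours, with each edge subdivided at its midpoint. A random $\xi$ is \df{symmetric} if $-\xi$ has the same law.

Random objects are \df{invariant} if their joint law is $\Gamma$-invariant; extra randomness is allowed. Suppose that an invariant random collection is finite and nonempty with positive probability. Conditioning on this event and choosing a member uniformly at random preserves invariance. We call this \df{selecting} a member.

Let $o$ be an independent random vertex of $H$, chosen from a set of orbit representatives with probabilities inversely proportional to the orders of their stabilizers. The mass-transport principle \cite{BLPS}, \cite[Section 8.2]{LP} states that
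\begin{equation}\label{mtp}
\EE\sum_yF(o,y)=\EE\sum_xF(x,o)
\end{equation}
for every invariant random function $F:V(H)^2\to[0,\infty]$.

\begin{lemma}\label{ineq}
Let $\sK$ be an invariant random collection of finite nonempty subsets of $V(H)$. Let $N(v)$ count the members that contain $v$, and $N(v,w)$ those that contain $v$ but not $w$. Then
\[
\iota\,\EE N(o)\le\EE\sum_{w\sim o}N(o,w).
\]
\end{lemma}

\begin{proof}
For each $K\in\sK$ and each edge of $\partial K$, the endpoint in $K$ spreads one unit of mass evenly over $K$. The vertex $o$ sends $\sum_{w\sim o}N(o,w)$ and receives $\sum_{K\ni o}|\partial K|/|K|\ge\iota N(o)$. Apply \eqref{mtp}.
\end{proof}

\begin{lemma}\label{contour}
If $\xi\in\{\pm1\}^{V(H)}$ is invariant, ergodic and symmetric, then a.s.\ it has an infinite contour.
\end{lemma}

\begin{proof}
A finite contour $C$ is an edge-disjoint union of cycles. The vertices enclosed by an odd number of these cycles form the unique finite set $K_C$ whose boundary consists of the edges crossed by $C$. Apply Lemma~\ref{ineq} to the sets $K_C$. An edge is crossed by at most one contour, so $N(v,w)\le1$ for $v\sim w$. Hence $\EE N(o)<\infty$, and a.s.\ every $N(v)$ is finite.

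If all contours are finite, then $N$ changes by $\pm1$ along the edges where $\xi$ changes sign, and is unchanged along the others. In that case
\[
Z(\xi):=\xi(v)(-1)^{N(v)}
\]
does not depend on $v$. Put $Z(\xi)=0$ if there is an infinite contour. The function $Z$ is $\Gamma$-invariant, so it is a.s.\ constant. Since $Z(-\xi)=-Z(\xi)$, the constant is $0$.
\end{proof}

\begin{lemma}\label{noline}
\textup{(i)} There is no invariant random line in $H$. \textup{(ii)} There is no invariant random pair of disjoint infinite connected subsets of $V(H)$.
\end{lemma}

\begin{proof}
(i) Let $\ell$ be such a line, with intrinsic distance $d_\ell$. Map each vertex $v$ to a nearest vertex $\pi(v)$ of $\ell$, breaking ties uniformly and independently. By \eqref{mtp}, $\EE|\pi^{-1}(o)|=1$, so a.s.\ all fibers of $\pi$ are finite. Apply Lemma~\ref{ineq} to the sets $\pi^{-1}(I)$, where $I$ runs over the segments of $\ell$ with $k$ vertices. Here $N(v)=k$ and $N(v,w)=\min\{k,d_\ell(\pi(v),\pi(w))\}$, so
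\[
\iota\le\EE\sum_{w\sim o}\min\Bigl\{1,\frac{d_\ell(\pi(o),\pi(w))}{k}\Bigr\}.
\]
The right side tends to $0$ as $k\to\infty$ by bounded convergence, a contradiction.

(ii) For such a pair $(A,B)$, the line $\ell(A,B)$ of Lemma~\ref{sep} would contradict (i) for $H^*$.
\end{proof}

\begin{lemma}\label{none}
Let $\xi\in\{\pm1\}^{V(H)}$ be invariant, ergodic and symmetric. Let $\sS$ be a random collection of infinite connected sets, on each of which $\xi$ is constant, such that $(\xi,\sS)$ is invariant. Then a.s.\ $\sS$ is empty or infinite.
\end{lemma}

\begin{proof}
Otherwise select $A\in\sS$. The conditioning does not alter the law of $\xi$, because $\PP(0<|\sS|<\infty\mid\xi)$ is constant by ergodicity. Multiplying $\xi$ by an independent fair sign does not alter it either, so we may assume that $\xi$ is positive on $A$ with probability $\frac12$. By ergodicity, the conditional probability of this event given $\xi$ is also $\frac12$.

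Let $A'$ be a conditionally independent copy of $A$ given $\xi$. The triple $(\xi,A,A')$ is invariant. With probability $\frac12$ the sets $A$ and $A'$ carry opposite signs, and are therefore disjoint. Conditioning on this event contradicts Lemma~\ref{noline}(ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The configuration $\tau$ is invariant by (A8), ergodic by (A6), and symmetric by construction. Its contours are the $\LL_1$-contours, so $t_1\ge1$ by Lemma~\ref{contour}. As $\LL_1$ has degree $3$, every infinite $\LL_1$-contour is a line. By Lemma~\ref{noline}(i) none can be selected, so $t_1=\infty$. Lemma~\ref{border}, applied to $\omega$, gives $s_0\ge1$ and $s_1\ge1$.

Neither a cluster of $\omega$ nor an $\LL_2$-contour crosses an $\LL_1$-contour. Hence the centers of the $n$-gons met by an infinite cluster form an infinite connected subset of $V(\LL_2)$ on which $\tau$ is constant. So do the vertices of an infinite $\LL_2$-contour. Applying Lemma~\ref{none} to $\tau$ three times shows that each of $s_0$, $s_1$, $t_2$ is $0$ or $\infty$. This proves Part I.

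Under (A7), Lemma~\ref{contour} applied to $\sigma$ gives $t_2\ge1$, which proves Part II.
\end{proof}

\section{Proof of Theorem \ref{selfdual}}\label{s5}

The configuration $2\omega-1$ on $G$ is invariant, ergodic and symmetric. By (A2), the numbers $s_0,s_1,t_1,t_2$ are a.s.\ constant. By (A3), $s_0=s_1$. By (A1), $t_1=t_2$, because an automorphism of $G$ exchanges $\LL_1$ and $\LL_2$.

Lemma~\ref{contour} gives $t_1=t_2\ge1$. If this number were finite, we could select one infinite contour of each kind, contrary to Lemma~\ref{noline}(ii) for $G^*$. Thus $t_1=t_2=\infty$. There is now an infinite cluster by Lemma~\ref{sep}, so $s_0=s_1=\infty$ by Lemma~\ref{none}. \qed

\section{Percolation with finite energy on triangular tilings}\label{s6}

Parts I, III and IV of Theorem~\ref{ising} involve measures that need not be symmetric. One lemma handles all three. For $P\subset V(H)$, let $\xi^P$ be obtained from $\xi$ by setting all spins in $P$ to $-1$. We use $s_+$ and $t$ as in Section~\ref{s3}.

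\begin{lemma}\label{fe}
Let $H$ be a triangulation and let $\xi\in\{\pm1\}^{V(H)}$ be invariant. Suppose that a fixed connected set $W$ a.s.\ contains all negative vertices, and that for each finite $P\subset W$ the law of $\xi^P$ is absolutely continuous with respect to that of $\xi$. Then a.s.\ either $t=0$ or $s_+=t=\infty$.
\end{lemma}

\begin{proof}
Infinite contours are lines, since $H^*$ has degree $3$. By selection and Lemma~\ref{noline}, a.s.\ $t\in\{0,\infty\}$ and $s_+\in\{0,1,\infty\}$. Suppose that $t=\infty$ and $s_+<\infty$ with positive probability. There are only countably many finite sets, so some fixed finite connected $P\subset W$ has the following property with positive probability: $s_+<\infty$, and $P$ meets the ``$-$''-clusters bordered by two distinct infinite contours $\gamma_1,\gamma_2$ (see Lemma~\ref{border}).

In $\xi^P$ these ``$-$''-clusters lie in a single cluster $B$. Four disjoint tails of $\gamma_1$ and $\gamma_2$ are unaffected by the change. A line contains at most two disjoint tails, so at least two infinite contours of $\xi^P$ border $B$. By Lemma~\ref{border}, they border different infinite ``$+$''-clusters. On the other hand, removing $P$ splits each ``$+$''-cluster into finitely many pieces. Hence $2\le s_+(\xi^P)<\infty$ with positive probability, contrary to absolute continuity.
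\end{proof}

For a bond configuration $\eta$ on $\LL_2$, a \df{dual cluster} is a component of the edges of $\LL_1$ that cross closed edges. Let $\sU$ be the event that $\eta$ has an infinite cluster and no infinite dual cluster. This event is increasing, and on it the infinite cluster is unique, by Lemma~\ref{sep}.

\begin{lemma}\label{dual}
If $FRC_p$ or $WRC_p$ has a.s.\ exactly one infinite cluster, then it gives probability $1$ to $\sU$.
\end{lemma}

\begin{proof}
Let $H$ be the barycentric subdivision of $\LL_2$. Put $\xi=+1$ at the vertices of $\LL_2$ and at the midpoints of open edges, and $\xi=-1$ elsewhere. The ``$+$''- and ``$-$''-clusters of $\xi$ correspond to the clusters and dual clusters of $\eta$. By (R1), Lemma~\ref{fe} applies with $W$ the set of edge midpoints and face centers. Since $s_+=1$, we get $t=0$, and by Lemma~\ref{sep} there is no infinite ``$-$''-cluster.
\end{proof}

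\section{Proof of Theorem \ref{ising} and Corollary \ref{high}}\label{s7}

\subsection{Part I}
Given all other spins, a spin takes either value with probability at least
\[
r:=\frac{e^{-n|J|}}{e^{n|J|}+e^{-n|J|}}>p_c.
\]
Revealing the spins one at a time shows that the set of vertices of either sign dominates Bernoulli$(r)$ site percolation. So both signs percolate, and $t\ge1$ by Lemma~\ref{sep}. Now apply Lemma~\ref{fe} to $\xi$ and to $-\xi$, with $W=V(\LL_2)$. \qed

\subsection{Part II}
Under (a), the conclusion is Corollary~\ref{spin}. For the implications, couple $\xi\sim\mu^f$ with $\eta\sim FRC_p$ as in (R2), so that $\langle\xi(u)\xi(v)\rangle=\PP(u\leftrightarrow v)$.

$(d)\Rightarrow(c)$. For $p>p^f_{u,2}$, Lemma~\ref{dual} and (R1) show that Bernoulli$(p)$ bond percolation lies in $\sU$ a.s. Hence $p_{u,1}\le p^f_{u,2}$.

$(c)\Rightarrow(b)$. This is clear if all clusters of $\eta$ are finite. Otherwise there are infinitely many infinite clusters, and, as in \cite{Li}, we quote \cite[Theorem 4.1]{LS}: if an ergodic, insertion-tolerant bond percolation is invariant under a transitive unimodular closed group of automorphisms and has more than one infinite cluster a.s., then $\inf_{u,v}\PP(u\leftrightarrow v)=0$. It applies by (R1), since the discrete group $\Gamma$ is unimodular.

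$(b)\Rightarrow(a)$. This is due to Schonmann \cite{Sch}; here is a direct proof. For $p=0$ the spins are independent, so let $p>0$. Fix a vertex $u$ and $g_k\in\Gamma$ with $\PP(u\leftrightarrow g_ku)\to0$. For any finite connected $\Lambda\ni u$, positive association gives
\[
\PP(\text{all edges in $\Lambda$ are open})^2\,\PP(\Lambda\leftrightarrow g_k\Lambda)\le\PP(u\leftrightarrow g_ku),
\]
so $\PP(\Lambda\leftrightarrow g_k\Lambda)\to0$. Let $\sA$ be an invariant spin event of probability $a$. Then $\PP(\sA\mid\eta)=a$, because $\eta$ is ergodic. Given $\varepsilon>0$, choose such a $\Lambda$ and an event $\sB$ depending on the spins in $\Lambda$ with $\mu^f(\sA\triangle\sB)<\varepsilon$. Given $\eta$, the conditional probabilities of $\sB$ and $g_k\sB$ are within $\varepsilon$ of $a$ in $L^1$, and the two events are independent unless $\Lambda\leftrightarrow g_k\Lambda$. Therefore
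\[
a-2\varepsilon\le\mu^f(\sB\cap g_k\sB)\le a^2+2\varepsilon+\PP(\Lambda\leftrightarrow g_k\Lambda).
\]
Letting $k\to\infty$ and then $\varepsilon\to0$ gives $a\in\{0,1\}$. \qed

\subsection{Parts III and IV}
By (R3) and Lemma~\ref{dual}, $WRC_p(\sU)=1$ in Part III and $FRC_p(\sU)=1$ in Part IV. In the latter case $WRC_p(\sU)=1$ as well, by (R1). In the couplings (R2), contours cross only closed edges, so on $\sU$ they are all finite. By Lemma~\ref{sep}, the only infinite spin cluster is then the one containing the infinite cluster of $\eta$. Its sign is $\pm$ under $\mu^\pm$, and is fair under $\mu^f$. \qed

\subsection{Corollary \ref{high}}
Here $WRC_p$ has no infinite cluster, so by (R2) $\mu^+=\mu^-$ and $\mu^f$ is the only Gibbs measure. By (R1), $FRC_p$ has no infinite cluster either. Thus condition (b) holds, and Part II applies. \qed

\appendix
\section{Deterministic facts about contours and clusters}\label{app}

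Let $H,H^*$ be as in Section~\ref{s4}. By the Jordan curve theorem, a cycle or line of $H^*$ has two sides, and it crosses exactly those edges of $H$ whose endpoints lie on opposite sides.

\begin{lemma}\label{sep}
Let $A,B\subset V(H)$ be disjoint, infinite and connected, and let $U$ be the component of $H\setminus A$ containing $B$. Then the edges dual to $\partial U$ form a line $\ell(A,B)$, and each edge of $\partial U$ has exactly one endpoint in $A$.

Consequently, a spin configuration with two infinite clusters has an infinite contour, and one with two infinite contours has an infinite cluster.
\end{lemma}

\begin{proof}
Every edge of $\partial U$ joins $U$ to $A$. The complement of $U$ is connected, since every other component of $H\setminus A$ is adjacent to $A$. The edges dual to $\partial U$ form a nonempty subgraph with even degrees, which therefore contains a cycle or a line $\gamma$. Both $U$ and its complement are connected without crossing $\gamma$, so they lie on opposite sides of it. Both are infinite, so $\gamma$ is a line, and it crosses every edge of $\partial U$.

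If $A$ and $B$ are clusters, then $\ell(A,B)$ lies in a contour. If they are the vertex sets of two contours, apply the first part in $H^*$. The resulting line of $H$ crosses no contour, so it lies in a cluster.
\end{proof}

\begin{lemma}\label{border}
Suppose that a contour $\gamma$ is a line. Then all edges crossed by $\gamma$ join the same two infinite clusters, one of each sign; we say that $\gamma$ \df{borders} them. No other contour borders the same two clusters.
\end{lemma}

\begin{proof}
On each face visited by $\gamma$, the spin changes along exactly two edges. Removing them leaves two arcs of constant sign, one on each side of $\gamma$. Consecutive faces share an edge, so the arcs on each side join up into an infinite connected set of constant sign. This gives the two clusters, and they lie on opposite sides of $\gamma$. An edge crossed by another contour has both endpoints on the same side of $\gamma$, so it cannot join them.
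\end{proof}

\end{document}
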